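\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Conductor bounds by polynomial approximation]{Conductor bounds for Artin $L$-functions by polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jones and Roberts gave a lower bound for the root conductor of an Artin
$L$-function of given Galois type, assuming the Artin conjecture and the
Riemann hypothesis for an auxiliary $L$-function. Their proof quotes a
consequence of Weil's explicit formula. We obtain the same bound, under the
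same hypotheses, from the logarithmic derivative of the auxiliary function at
$s=3/2,5/2,7/2,\dots$ and the Weierstrass approximation theorem. The argument
uses no contour integral and no inverse transform.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}
\label{overview}

Every continuous complex character $\X$ of $\G=\Gal(\overline{\Q}/\Q)$ has an
Artin $L$-function $L(\X,s)$ and a conductor $D_\X$. The conductor is defined
by ramification, but it also occurs in the functional equation. As a result,
analytic properties of $L$-functions keep the root conductor
$\delta_\X=D_\X^{1/\X(e)}$ from being too small.

Jones and Roberts \cite{JR} showed that one gains a great deal by taking the
Galois group into account. Let $h:\G\to G$ be a continuous surjection onto a
finite group, and let $c\in G$ be the image of complex conjugation. Let $\chi$
be a faithful character of $G$, and let $\phi$ be a nonzero character whose
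values are real and nonnegative. The pair $(\X,\Phi)=(\chi\circ h,\phi\circ h)$
is said to have \emph{joint type} $(G,c,\chi,\phi)$. Their main theorem
\cite[Theorem~4.2]{JR} is that
\begin{equation}
\label{main}
\delta_\X\geq M\bigl(\phi(e),\phi(c),(\phi,1)\bigr)^{b(G,\chi,\phi)}
\end{equation}
whenever $L(\Phi,s)$ satisfies the Artin conjecture and the Riemann hypothesis.
The explicit function $M$ is recalled in \S\ref{quantities}. The exponent $b$,
recalled in \S\ref{admissible}, is the best one that local ramification allows.
The proof divides into two tasks:
\begin{itemize}
\item[\textbf{1}:] Show that $\delta_\Phi\geq M(\phi(e),\phi(c),(\phi,1))$.
\item[\textbf{2}:] Show that $\delta_\X\geq\delta_\Phi^{\,b}$.
\end{itemize}
Task \textbf{2} takes a few lines. The depth of the theorem is in \textbf{1},
which is quoted in \cite{JR} from Poitou \cite{Poi}. We carry out both tasks in
full, and the simplification is in \textbf{1}.

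Work on \textbf{1} began with Dedekind zeta functions. Stark \cite{Sta} used
the identity that comes from comparing the Hadamard product with the Euler
product at a real point $s>1$, and Odlyzko drew strong discriminant bounds from
this identity and its derivatives. Serre then brought in the explicit formula
of Weil \cite{Wei}, which allows a general test function and contains Stark's
identity as the case of an exponential. The function $M$ comes from a compactly
supported test function due to Odlyzko. This history is surveyed in
\cite{Odl2}. Artin conductors were treated by Odlyzko \cite{Odl1} and
Pizarro-Madariaga \cite{PM}.

The classical proof of the explicit formula \cite[Ch.~XVII]{Lan} moves a
contour across the critical strip. It requires bounds for $L'/L$ on horizontal
segments chosen to avoid the zeros, Stirling's formula, Fourier inversion for
the sum over primes, and the evaluation of a singular archimedean integral.
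There are also proofs by Laplace transform, and these are the closest to ours.
Sibisi \cite{Sib} gives one, and Mu\~noz and P\'erez-Marco \cite{MP} treat
general Dirichlet series by inverting the logarithmic derivative as a
distribution. For $\zeta(s)$, Suzuki \cite[Theorem~1.1 and \S3]{Suz} writes
down a second primitive of each term and computes its transform. He then
applies a uniqueness theorem and recovers Weil's distribution by
differentiating twice.

Our proof approximates the test function and leaves the terms of Stark's
identity as they are. If $F$ decays exponentially and
$|F''(x)|\leq\epsilon e^{-x}$, then every term for $F$ is at most $\epsilon$
times the same term for $e^{-x}$. By Weierstrass's theorem, Odlyzko's function
differs from a polynomial in $e^{-x}$ by such an $F$. So Stark's identity, which
covers the powers of $e^{-x}$, covers Odlyzko's function too. None of the four
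classical steps just listed is needed. In contrast with the Laplace transform
proofs, no inverse transform has to be constructed, identified, or
differentiated.

The ingredients are old, and we claim only this way of combining them.
Approximation by polynomials in $e^{-x}$ is Lerch's device \cite{Ler} for
proving uniqueness of Laplace transforms. The nonnegative kernel
$(1-\cos tx)/t^2$ of \S\ref{domination} underlies P\'olya's convexity criterion
\cite{Pol}, and it is the kernel that Suzuki sums over zeros.

Section~\ref{background} lists the classical facts that we assume.
Section~\ref{nonnegative} carries out \textbf{1}. Section~\ref{type} carries out
\textbf{2} and proves \eqref{main}. Section~\ref{large} deduces the asymptotic
bound \cite[Corollary~10.1]{JR}, with one hypothesis removed. The tables of
\cite{JR} come from numerical evaluation of these lower bounds and from
searches for number fields; we do not repeat those computations.

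Proofs of the Artin conjecture and the Riemann hypothesis have recently been
announced; see Liu \cite{Liu} and the work of OpenAI, Alp\"oge, and Chen
discussed there. We have not verified these proofs and do not use them. If they
are correct, the analytic hypotheses below always hold.

\section{Classical background}
\label{background}

We keep $h$, $G$, $c$, $\phi$, and $\Phi$ as in Section~\ref{overview}, and
write
\[
(n,r,u)=\bigl(\phi(e),\phi(c),(\phi,1)\bigr).
\]
All the facts in this section are also prerequisites for the classical proof.

\subsection{Conductors}
Let $p$ be a prime and let $\iota:\Gal(\overline{\Q}_p/\Q_p)\to G$ be a
continuous homomorphism. The extension cut out by $\iota$ has ramification
groups $G_0\supseteq G_1\supseteq\cdots$ in the lower numbering, which we view
inside $G$. If $\theta$ is the character of a representation $V$ of $G$, its
conductor exponent is \cite[Ch.~VI, \S2]{Ser}
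\begin{equation}
\label{exponent}
a_\iota(\theta)=\sum_{i\geq0}\frac{|G_i|}{|G_0|}\codim V^{G_i}
=\frac{1}{|G_0|}\sum_{i\geq0}\sum_{\tau\in G_i}
\bigl(\theta(e)-\re\theta(\tau)\bigr).
\end{equation}
The second equality holds because $\dim V^{G_i}$ is the mean of $\theta$ on
$G_i$. Writing $h_p$ for the restriction of $h$ to a decomposition group at
$p$, one has by definition
\begin{equation}
\label{rootcond}
\log\delta_{\theta\circ h}=\sum_p\frac{a_{h_p}(\theta)}{\theta(e)}\log p .
\end{equation}

\subsection{The Euler product}
For $s>1$, logarithmic differentiation of the Euler product gives
\begin{equation}
\label{euler}
-\frac{L'}{L}(\Phi,s)=\sum_{m\geq2}\frac{\Lambda_\Phi(m)}{m^s},
\qquad
\Lambda_\Phi(p^k)=\frac{\log p}{|I_p|}\sum_{\tau\in I_p}
\phi(\mathrm{Fr}_p^k\,\tau).
\end{equation}
Here $I_p\subseteq G$ is an inertia group at $p$, $\mathrm{Fr}_p$ is a
corresponding Frobenius element, and $\Lambda_\Phi$ vanishes off the prime
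powers. Since $0\leq\phi\leq n$, we have
\begin{equation}
\label{primepos}
0\leq\Lambda_\Phi(m)\leq n\log m
\end{equation}
for all $m$, including the powers of ramified primes.

\subsection{The Hadamard product}
Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
\[
\xi(s)=\bigl(s(s-1)\bigr)^u D_\Phi^{s/2}\,
\Gamma_\R(s)^{(n+r)/2}\,\Gamma_\R(s+1)^{(n-r)/2}\,L(\Phi,s).
\]
Brauer induction and the theory of Hecke $L$-functions give two unconditional
facts; see \cite[Ch.~VII]{Neu} and \cite[\S\S5.10, 5.13]{IK}. First, $\xi$ is
a quotient of two entire functions of order at most one, whose zeros all lie in
the strip $0<\re s<1$. Second, $\xi(1-s)=\pm\xi(s)$, since $\Phi$ is real.

From here to the end of Section~\ref{nonnegative} we assume the Artin
conjecture and the Riemann hypothesis for $L(\Phi,s)$. Thus $L(\Phi,s)$ has no
poles in the strip, and its zeros there have real part $1/2$. It follows that
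$\xi$ is entire, with zeros $1/2+it$ indexed by a multiset $Z$ of real numbers
$t$. This multiset is symmetric about $0$.

Apply Hadamard's factorization theorem to the numerator and denominator of
$\xi$, cancel common factors, and pair $t$ with $-t$. This gives
$\sum_{t\in Z}(1+t^2)^{-1}<\infty$ and
\[
\xi(\tfrac12+w)=e^{A+Bw}\,w^{j}\prod_{t\in Z,\ t>0}
\Bigl(1+\frac{w^2}{t^2}\Bigr),
\]
where $j$ is the multiplicity of $0$ in $Z$. The functional equation forces
$B=0$. Hence
\begin{equation}
\label{hadamard}
\frac{\xi'}{\xi}(\tfrac12+w)=\sum_{t\in Z}\frac{w}{w^2+t^2}\qquad(w>0).
\end{equation}

\subsection{The gamma function}
Let $\psi=\Gamma'/\Gamma$ and let $\gamma$ be Euler's constant. We use the
duplication formula $\Gamma_\R(s)\Gamma_\R(s+1)=2(2\pi)^{-s}\Gamma(s)$, the
value $\psi(1/2)=-\gamma-\log4$, and Gauss's integral
\begin{equation}
\label{gauss}
\psi(s)-\psi(s_0)=\int_0^\infty\frac{e^{-s_0x}-e^{-sx}}{1-e^{-x}}\,dx
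\qquad(s,s_0>0).
\end{equation}

\section{Lower bounds for nonnegative characters}
\label{nonnegative}

In this section we write down one identity for exponentials, extend it by
approximation, and evaluate it at Odlyzko's function.

\subsection{Odlyzko's function and the bound $M$}
\label{quantities}
Let $\cF$ be the vector space of real $C^2$ functions $F$ on $[0,\infty)$ such
that $F$, $F'$, and $F''$ are $O(e^{-x})$. For $F\in\cF$ and $t\in\R$, put
\begin{gather*}
N[F]=(\gamma+\log8\pi)F(0)-\int_0^\infty\frac{F(0)-F(x)}{2\sinh(x/2)}\,dx,
\qquad
R[F]=\int_0^\infty\frac{F(x)}{2\cosh(x/2)}\,dx,\\
P[F]=4\int_0^\infty F(x)\cosh(x/2)\,dx,
\qquad
\widehat F(t)=2\int_0^\infty F(x)\cos tx\,dx .
\end{gather*}
Odlyzko's function is $f(x)=(1-x)\cos\pi x+\pi^{-1}\sin\pi x$ on $[0,1]$,
extended by zero for $x>1$. Put $f_z(x)=f(x/z)$ for $z>0$. Then $N[f_z]$,
$R[f_z]$, and $P[f_z]$ are the numbers $N(z)$, $R(z)$, and $P(z)$ of
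\cite[\S3.1]{JR}, and the base in \eqref{main} is
\begin{equation}
\label{Mdef}
M(n,r,u)=\sup_{z>0}\,
\exp\Bigl(N[f_z]+\frac rn R[f_z]-\frac un P[f_z]\Bigr).
\end{equation}

We check the standard properties of $f$. On $[0,1]$ the derivative
$f'(x)=-\pi(1-x)\sin\pi x$ has a double zero at $1$, and $f(1)=0$. So $f$ is
$C^2$ on $[0,\infty)$. Next let $g(y)=\cos\pi y$ for $|y|\leq1/2$, and $g(y)=0$
otherwise. For $0\leq x\leq1$,
\[
2(g*g)(x)=\int_{x-1/2}^{1/2}\bigl(\cos\pi x+\cos\pi(2y-x)\bigr)\,dy=f(x).
\]
Thus $f(|x|)=2(g*g)(x)$ on all of $\R$, so that $f\geq0$ and
$\widehat f(t)=2\bigl(\int_\R g(y)\cos ty\,dy\bigr)^2$. Rescaling gives
\begin{equation}
\label{fpos}
f_z(0)=1,\qquad f_z\geq0,\qquad \widehat{f_z}\geq0 .
\end{equation}

\subsection{Exponential test functions}
Let $E_k(x)=e^{-kx}$ for a positive integer $k$, and let $s=k+1/2$. By the
duplication formula,
\[
2\frac{\xi'}{\xi}(s)=\log D_\Phi-n\bigl(\log2\pi-\psi(s)\bigr)
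-\frac r2\Bigl(\psi\bigl(\tfrac{s+1}2\bigr)-\psi\bigl(\tfrac s2\bigr)\Bigr)
+u\Bigl(\frac2s+\frac2{s-1}\Bigr)+2\frac{L'}{L}(\Phi,s).
\]
The coefficients of $n$, $r$, and $u$ are the functionals just defined:
\begin{align*}
\log2\pi-\psi(s)
&=\gamma+\log8\pi-\int_0^\infty\frac{e^{-x/2}-e^{-sx}}{1-e^{-x}}\,dx=N[E_k],\\
\tfrac12\Bigl(\psi\bigl(\tfrac{s+1}2\bigr)-\psi\bigl(\tfrac s2\bigr)\Bigr)
&=\int_0^\infty\frac{e^{-sx}}{1+e^{-x}}\,dx=R[E_k],\\
\frac2s+\frac2{s-1}
&=2\int_0^\infty\bigl(e^{-sx}+e^{-(s-1)x}\bigr)\,dx=P[E_k].
\end{align*}
The first two lines come from \eqref{gauss}, with $x$ replaced by $2x$ in the
second. Moreover $\widehat{E_k}(t)=2k/(k^2+t^2)$ and
$m^{-s}=m^{-1/2}E_k(\log m)$. Substituting \eqref{euler} and \eqref{hadamard},
we find that
\begin{equation}
\label{identity}
F(0)\log D_\Phi-nN[F]-rR[F]+uP[F]
=\sum_{t\in Z}\widehat F(t)
+2\sum_{m\geq2}\frac{\Lambda_\Phi(m)}{\sqrt m}F(\log m)
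\end{equation}
holds for $F=E_1,E_2,E_3,\dots$. This is Stark's identity at
$s=3/2,5/2,7/2,\dots$.

\subsection{Comparison with the first exponential}
\label{domination}
Suppose that $F\in\cF$ satisfies $|F''|\leq\epsilon E_1$, where $\epsilon$ is
any positive number. Integrating from infinity gives $|F'|\leq\epsilon E_1$.
Integrating once more gives
\begin{equation}
\label{dom1}
|F(x)|\leq\epsilon E_1(x),\qquad
|F(0)-F(x)|\leq\epsilon\bigl(E_1(0)-E_1(x)\bigr).
\end{equation}
Two integrations by parts, with no boundary terms, show that
\[
\widehat F(t)=2\int_0^\infty F''(x)\,\frac{1-\cos tx}{t^2}\,dx ,
\]
where the kernel is read as $x^2/2$ when $t=0$. The kernel is nonnegative, and
the same formula holds for $E_1$, which is its own second derivative. Therefore
\begin{equation}
\label{dom2}
|\widehat F(t)|\leq\epsilon\,\widehat{E_1}(t).
\end{equation}

The function $F$ enters \eqref{identity} only through the three quantities
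bounded in \eqref{dom1} and \eqref{dom2}. For $E_1$, all the sums and integrals
in \eqref{identity} converge absolutely. They therefore do so for every
$F\in\cF$, and the left side of \eqref{identity} minus the right side is a
linear functional $W$ on $\cF$. Term by term, we get
\begin{equation}
\label{continuity}
|F''|\leq\epsilon E_1\quad\Longrightarrow\quad|W(F)|\leq C\epsilon,
\end{equation}
with the finite constant
\[
C=\log D_\Phi+n(\gamma+\log8\pi+2)+rR[E_1]+uP[E_1]
+\sum_{t\in Z}\frac2{1+t^2}+2\sum_{m\geq2}\frac{\Lambda_\Phi(m)}{m^{3/2}} .
\]
All that matters about $C$ is that it does not depend on $F$ or $\epsilon$.

\subsection{Compactly supported test functions}
We now know that $W$ vanishes on the $E_k$ and satisfies \eqref{continuity}.
Weierstrass's theorem turns this into the case of Weil's formula that we need.

\begin{lemma}
\label{approx}
The identity \eqref{identity} holds for every real $C^2$ function $F$ on
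$[0,\infty)$ that vanishes for large $x$.
\end{lemma}

\begin{proof}
As a function of $v=e^{-x}\in(0,1]$, the quantity $e^xF''(x)$ is continuous and
vanishes near $v=0$. So it extends continuously to $[0,1]$. Given $\epsilon>0$,
the Weierstrass approximation theorem provides real numbers $q_1,\dots,q_K$
with
\[
\Bigl|e^xF''(x)-\sum_{k=1}^Kq_ke^{-(k-1)x}\Bigr|\leq\epsilon
\qquad(x\geq0).
\]
Then $H=F-\sum_kq_kk^{-2}E_k$ lies in $\cF$ and satisfies
$|H''|\leq\epsilon E_1$. Since $W(E_k)=0$ for all $k$, \eqref{continuity} gives
$|W(F)|=|W(H)|\leq C\epsilon$. As $\epsilon$ is arbitrary, $W(F)=0$.
\end{proof}

\subsection{Positivity}
Take $F=f_z$ in Lemma~\ref{approx}. By \eqref{primepos} and \eqref{fpos}, every
term on the right side of \eqref{identity} is nonnegative. Hence
\[
\log D_\Phi\geq nN[f_z]+rR[f_z]-uP[f_z].
\]
Dividing by $n$ and taking the supremum over $z$ completes task \textbf{1}.

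\begin{lemma}
\label{analytic}
If $\phi$ is a nonzero nonnegative character and $L(\Phi,s)$ satisfies the
Artin conjecture and the Riemann hypothesis, then $\delta_\Phi\geq M(n,r,u)$.
\end{lemma}

\section{Lower bounds for a given Galois type}
\label{type}

It remains to pass from $\Phi$ to $\X$. The comparison in this section is that
of \cite{JRtw} and \cite[\S4]{JR}. We read it directly from \eqref{exponent}
and \eqref{rootcond}, so the characters need not be rational.

\subsection{Admissible exponents}
\label{admissible}
Call a real number $\beta\geq0$ \emph{admissible} for $(G,\chi,\phi)$ if
\begin{equation}
\label{adm}
\frac{a_\iota(\chi)}{\chi(e)}\geq\beta\,\frac{a_\iota(\phi)}{\phi(e)}
\end{equation}
for all primes $p$ and all continuous homomorphisms
$\iota:\Gal(\overline{\Q}_p/\Q_p)\to G$. The exponent $b(G,\chi,\phi)$ of Jones
and Roberts is the best constant in this local inequality, that is, the largest
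admissible number. (If $\phi$ is constant, every $\beta$ is admissible. Then
$M\leq\delta_\Phi=1$, and \eqref{main} is trivial for any exponent.)

Take $\iota=h_p$ in \eqref{adm}, multiply by $\log p$, and sum over $p$. By
\eqref{rootcond}, every admissible $\beta$ satisfies
\begin{equation}
\label{transfer}
\delta_\X\geq\delta_\Phi^{\,\beta}.
\end{equation}
This completes task \textbf{2}.

\subsection{An exponent from the character table}
For nonconstant $\phi$, put
\[
\beta_0(G,\chi,\phi)=\min_{\phi(\tau)\neq\phi(e)}
\frac{1-\re\chi(\tau)/\chi(e)}{1-\phi(\tau)/\phi(e)} .
\]
Then $1-\re\chi(\tau)/\chi(e)\geq\beta_0\,(1-\phi(\tau)/\phi(e))$ for every
$\tau\in G$. Summing this inequality as in \eqref{exponent} shows that
$\beta_0$ is admissible. For rational characters, $\beta_0$ is the exponent
$\widehat{\underline{\alpha}}$ used for most of the numerical bounds in
\cite{JR}.

\subsection{The theorem of Jones and Roberts}
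Raising the inequality of Lemma~\ref{analytic} to the power $\beta$ and
applying \eqref{transfer} proves \eqref{main}.

\begin{thm}
\label{mainthm}
Let $(\X,\Phi)$ have joint type $(G,c,\chi,\phi)$, with $\phi$ nonzero and
nonnegative. Suppose that $L(\Phi,s)$ satisfies the Artin conjecture and the
Riemann hypothesis. Then
\[
\delta_\X\geq M\bigl(\phi(e),\phi(c),(\phi,1)\bigr)^{\beta}
\]
for every admissible $\beta$. In particular, this holds for
$\beta=b(G,\chi,\phi)$ and for $\beta=\beta_0(G,\chi,\phi)$.
\end{thm}

\section{The limit in large degrees}
\label{large}

We end by applying Theorem~\ref{mainthm} to sequences of types. The limiting
constant is $\Omega=8\pi e^\gamma\approx44.76$.

\subsection{Two auxiliary characters}
\label{two}
Suppose that $G\neq\{e\}$ and that the faithful character $\chi$ is
\emph{rationally irreducible}, meaning that it is the sum of the distinct
Galois conjugates of an irreducible character. Then $\chi$ is integer-valued,
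$(\chi,1)=0$, and the degree $d=\chi(e)$ is at most $|G|$. Let $-\chi^-<0$ be
the least value of $\chi$, and let $\chi^+$ be its greatest value on
$G-\{e\}$. Two of the auxiliary characters in \cite[\S5]{JR} have the following
invariants, computed directly from the definitions.
\[
{\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|cc}
 & \phi & u/n & \beta_0\\
\hline
\mathbf{A} & \chi+\chi^- & \chi^-/(d+\chi^-) & 1+\chi^-/d\\
\mathbf{B} & \text{the regular character} & 1/|G| & 1-\chi^+/d
\end{array}}
\]

\subsection{The limiting bound}
The next statement is \cite[Corollary~10.1]{JR}, without the hypothesis made
there that the number of irreducible constituents is bounded.

\begin{cor}
Let $\X_k=\chi_k\circ h_k$, where $h_k:\G\to G_k$ is a continuous surjection
and $\chi_k$ is a faithful rationally irreducible character of degree
$d_k\to\infty$. Suppose that either
\begin{description}
\item[A] $\chi_k^-/d_k\to0$, or
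\item[B] $\chi_k^+/d_k\to0$.
\end{description}
Assume the Artin conjecture and the Riemann hypothesis for the corresponding
auxiliary characters of \S\ref{two}. Then $\liminf_k\delta_{\X_k}\geq\Omega$.
\end{cor}

\begin{proof}
Fix $z>0$. Since $r=\phi(c)\geq0$ and $R[f_z]\geq0$, Theorem~\ref{mainthm}
gives
\[
\log\delta_{\X_k}\geq\beta_0\Bigl(N[f_z]-\frac unP[f_z]\Bigr),
\]
where $\beta_0$ and $u/n$ are the table entries for $\chi_k$. In either case
$\beta_0\to1$ and $u/n\to0$. So $\liminf_k\log\delta_{\X_k}\geq N[f_z]$.
Finally, $|f'|\leq\pi$ gives
\[
N[f_z]\geq\log\Omega-\frac\pi z\int_0^\infty\frac{x\,dx}{2\sinh(x/2)},
\]
and we let $z\to\infty$.
\end{proof}

\end{document}
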